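\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\HSR}{\mathrm{HSR}}
\newcommand{\WSR}{\mathrm{WSR}}
\newcommand{\WPR}{\mathrm{WPSR}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title[Short proofs for weak Structural Reflection]{Short proofs of the Structural Reflection characterizations of strongly unfoldable and subtle cardinals}
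\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagaria and L\"ucke characterized strongly unfoldable, $C^{(n)}$-strongly unfoldable and subtle cardinals through weak Structural Reflection and through weak Product Structural Reflection. We give short proofs of all of these characterizations, including their versions for the class of ordinals. The failure of unfoldability is expressed by a single non-reflecting property of sets of ordinals, and critical points are confined to a closed class on which they are immediately contradictory. One lemma on homomorphisms covers all the product principles.
\end{abstract}

\maketitle

\section{Introduction}

Many large-cardinal axioms can be read as saying that a class of structures is already represented by its small members. An early example is Magidor's description of the least supercompact cardinal \cite{Mag}. In \cite{Bag} and \cite{BCMR}, this idea was developed into the principle of \emph{Structural Reflection}, whose levels run from supercompactness through the $C^{(n)}$-extendible cardinals to Vop\v{e}nka's Principle. Following Wilson's analysis of the Weak Vop\v{e}nka Principle \cite{Wil}, Bagaria and Wilson \cite{BW} found a parallel hierarchy for products and homomorphisms, which runs from strong cardinals to ``$\On$ is Woodin''.

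Building on \cite{BV}, \cite{Lu1} and \cite{Lu2}, Bagaria and L\"ucke \cite{BL} showed that, once the size of the reflected structure is restricted, both principles describe the region between strongly unfoldable and subtle cardinals. This is the main result of \cite{BL}. It consists of the eight Theorems 1.10, 1.13, 1.17, 1.18, 1.30 and 1.32--1.34 of that paper. We collect them in five statements below and give simpler proofs, which assume no result of \cite{BL}, \cite{Lu1} or \cite{Lu2}. The supplementary theorems of \cite{BL} on Vop\v{e}nka and Woodin cardinals concern the unrestricted principles and are not discussed here.

We work in $\ZFC$, and classes are definable with parameters. A \emph{class of structures} is a non-empty class of structures for one countable language, coded in $V_\omega$. A \emph{$\Sigma_n(V_\kappa)$-class} is one with a $\Sigma_n$-definition whose parameters lie in $V_\kappa$. The ordinals $\gamma$ with $V_\gamma\prec_{\Sigma_n}V$ form the $\Pi_n$-definable club class $C^{(n)}$, and $\gamma\in C^{(1)}$ implies $V_\gamma=H_\gamma$ and $|V_\gamma|=\gamma$. If $\kappa\in C^{(n+1)}$, then every non-empty $\Sigma_{n+1}(V_\kappa)$-class meets $V_\kappa$. We refer to this fact as \emph{correctness}. Finally, $\Lim(D)$ is the class of all $\gamma>0$ with $\sup(D\cap\gamma)=\gamma$.

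\subsection{Weak Structural Reflection}

\begin{definition}[\cite{BV}, \cite{BL}]
Let $\Ce$ be a class of structures and $\kappa$ an infinite cardinal.
\begin{enumerate}
\item $\SR^-_\Ce(\kappa)$ says that each $B\in\Ce$ of size $\kappa$ receives an elementary embedding from some $A\in\Ce$ of size less than $\kappa$.
\item $\HSR^-_\Ce(\kappa)$ says the same with $A\in\Ce\cap H_\kappa$.
\item $\WSR_\Ce(\kappa)$ says that $\SR^-_\Ce(\kappa)$ holds and $\Ce$ has a member of size less than $\kappa$.
\end{enumerate}
\end{definition}

\begin{definition}
Fix a natural number $n$. Given a transitive set $M$ and ordinals $\kappa<\lambda$ with $\kappa\in M$, a \emph{$\lambda$-unfolding of $M$ at $\kappa$} is an elementary embedding $j:M\to N$ into a transitive set $N\supseteq V_\lambda$ such that
\[
\crit(j)=\kappa,\qquad j(\kappa)>\lambda,\qquad V_\lambda\prec_{\Sigma_n}N\cap V_{j(\kappa)}.
\]
Following \cite{BL}, an inaccessible $\kappa$ is \emph{$C^{(n)}$-strongly unfoldable} if such an unfolding exists whenever $\kappa<\lambda\in C^{(n)}$ and $M$ is a transitive $\mathrm{ZF}^-$-model of size $\kappa$ with $\{\kappa\}\cup{}^{<\kappa}M\subseteq M$.
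\end{definition}

For $n\leq1$, the elementarity requirement on $V_\lambda$ is automatic, and one obtains the \emph{strongly unfoldable} cardinals of Villaveces \cite{Vil}. A cardinal $\mu$ is \emph{$\lambda$-$C^{(n)}$-extendible} if it is the critical point of some elementary $j:V_\lambda\to V_{\lambda'}$ with $\lambda<j(\mu)\in C^{(n)}$. It is \emph{$C^{(n)}$-extendible} if this holds for all $\lambda>\mu$. The first characterization is proved in Section \ref{sec:su}.

\begin{theorem}[\cite{BL}]\label{thm:A}
For $n\geq1$ and an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is $C^{(n)}$-strongly unfoldable, or it is a limit of supercompact cardinals (if $n=1$) or of $C^{(n-1)}$-extendible cardinals (if $n>1$).
\item $\WSR_\Ce(\kappa)$ holds for all $\Sigma_{n+1}(V_\kappa)$-classes $\Ce$ of structures.
\item $\kappa\in C^{(n+1)}$, and $\HSR^-_\Ce(\kappa)$ holds for all $\Sigma_{n+1}(V_\kappa)$-classes $\Ce$ of structures.
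\end{enumerate}
\end{theorem}

A \emph{list} on a set $D$ of ordinals is a sequence $\langle E_\gamma\mid\gamma\in D\rangle$ with $E_\gamma\subseteq\gamma$. A pair $\beta<\gamma$ in $D$ is \emph{coherent} if $E_\beta=E_\gamma\cap\beta$. An infinite cardinal $\delta$ is \emph{subtle} \cite{JK} if every list on a club subset of $\delta$ has a coherent pair. Section \ref{sec:subtle} contains the proof of the next result.

\begin{theorem}[\cite{BL}]\label{thm:B}
For an uncountable cardinal $\delta$, the following are equivalent:
\begin{enumerate}
\item $\delta$ is subtle or a limit of subtle cardinals.
\item Every set of structures $\Ce\in V_{\delta+1}\setminus V_\delta$ satisfies $\WSR_\Ce(\kappa)$ for some cardinal $\kappa<\delta$.
\end{enumerate}
\end{theorem}

\subsection{Weak Product Structural Reflection}

\begin{definition}[\cite{BL}]
For a class of structures $\Ce$ and an infinite cardinal $\kappa$, the principle $\WPR_\Ce(\kappa)$ says that $\Ce\cap V_\kappa$ is non-empty and each substructure of $\prod(\Ce\cap V_\kappa)$ of size at most $\kappa$ has a homomorphism into each member of $\Ce$.
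\end{definition}

A cardinal $\mu$ is \emph{$\Sigma_n$-strong} \cite{BW} if, for all $\lambda$ and all classes $Y$ with a parameter-free $\Sigma_n$-definition, there is an elementary $j:V\to M$ with $M$ transitive, $\crit(j)=\mu$, $j(\mu)>\lambda$, $V_\lambda\subseteq M$ and $Y\cap V_\lambda\subseteq j(Y)$. The $\Sigma_2$-strong cardinals are exactly the strong ones \cite[Proposition 5.2]{BW}. The following theorems are proved in Sections \ref{sec:suprod} and \ref{sec:subtleprod}.

\begin{theorem}[\cite{BL}]\label{thm:C}
For $n\geq1$ and an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is $C^{(n)}$-strongly unfoldable or a limit of $\Sigma_{n+1}$-strong cardinals.
\item $\WPR_\Ce(\kappa)$ holds for all $\Sigma_{n+1}(V_\kappa)$-classes $\Ce$ of structures.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BL}]\label{thm:D}
For an uncountable cardinal $\delta$, the following are equivalent:
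\begin{enumerate}
\item $\delta$ is subtle.
\item Every non-empty set of structures $\Ce\subseteq V_\delta$ satisfies $\WPR_\Ce(\kappa)$ for some cardinal $\kappa<\delta$.
\end{enumerate}
\end{theorem}

An \emph{antichain} on a class $D$ of ordinals is a class function $\Ee$ on $D$ such that $\varnothing\neq\Ee(\gamma)\subseteq\Pow(\gamma)$, and $E\cap\beta\notin\Ee(\beta)$ whenever $\beta<\gamma$ are in $D$ and $E\in\Ee(\gamma)$. The scheme ``\emph{$\On$ is essentially subtle}'' of \cite{BL} says that no club class carries an antichain. We treat it in Section \ref{sec:ord}.

\begin{theorem}[\cite{BL}]\label{thm:E}
Over $\ZFC$, the following schemes are equivalent:
\begin{enumerate}
\item $\On$ is essentially subtle.
\item For each $n$, some cardinal is $C^{(n)}$-strongly unfoldable.
\item For each $n$, the $C^{(n)}$-strongly unfoldable cardinals form a proper class.
\item For each $n$, every class of structures $\Ce$ satisfies $\HSR^-_\Ce(\kappa)$ for some cardinal $\kappa\in C^{(n)}$.
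\item Every class of structures $\Ce$ satisfies $\WPR_\Ce(\kappa)$ for some cardinal $\kappa$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier proofs}

Four changes account for the shorter arguments.
\begin{itemize}
\item Lemma \ref{lem:witness} describes the failure of unfoldability by one formula. It replaces the passage through shrewdness and small embeddings in \cite{Lu1}, \cite{Lu2} and \cite[Theorem 9.4]{BL}.
\item Our structures carry a class of closure points as a predicate. A critical point must lie in this class and be sent beyond its next element. Hence no embedding has to be iterated, and the four case analyses in \cite[Sections 6, 8 and 10]{BL} give way to Lemma \ref{lem:hom}.
\item One class of structures (Lemma \ref{lem:inacc}) replaces the five constructions that yield inaccessibility in \cite[Section 7]{BL}.
\item The ultrapower in Lemma \ref{lem:ult} is built directly. We need neither the extender axioms nor a prior proof that the critical point is inaccessible.
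\end{itemize}

Several ingredients are inherited. The coding of elementary diagrams by lists, the use of Kunen's theorem inside a gap of a club, and the analysis of a homomorphism through its least moved ordinal all occur in \cite{BL}. So do rank initial segments with predicates for all formulas, which go back to \cite{BW}. The derivations of reflection from large cardinals, and of (3) from (1) or (2) in Theorem \ref{thm:E}, are close to those in \cite{BL}. The idea behind Lemma \ref{lem:witness}, that a model unfolds its own reflection, comes from \cite{Lu1}. Truncation homomorphisms and closure points are central to \cite{Wil}, and Lemma \ref{lem:ult} is a variant of the term model construction given there. Lemma \ref{lem:matet} is a form of a theorem of Matet \cite{Mat}; see also \cite{Fri} for related reductions. We include proofs of all of these.

The following published results are used without proof.
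\begin{itemize}
\item[(F1)] Every elementary embedding $V_{\eta+2}\to V_{\eta+2}$ is the identity (Kunen; see \cite[23.14]{Kan}).
\item[(F2)] Every set carries a binary relation that is \emph{rigid}, meaning that its only endomorphism is the identity \cite{VPH}.
\item[(F3)] Subtle cardinals are inaccessible \cite{JK}.
\item[(F4)] Let $\mu$ be supercompact (if $n=1$) or $C^{(n-1)}$-extendible (if $n>1$). Then every member of a $\Sigma_{n+1}(V_\mu)$-class $\Ce$ of structures receives an elementary embedding from a member of $\Ce\cap V_\mu$ (\cite{BCMR}, \cite[Section 4]{Bag}).
\item[(F5)] Let $\mu<\lambda$, $Y\subseteq\mu$ and $Z\subseteq\lambda$. Consider the assertion that there is an elementary $j:V\to M$ with $M$ transitive, $\crit(j)=\mu$, $j(\mu)>\lambda$, $V_\lambda\subseteq M$ and $j(Y)\cap\lambda=Z$. Its usual formalization by derived extenders is absolute between $V$ and $V_\gamma$ whenever $\lambda<\gamma\in C^{(1)}$ (see \cite[\S26]{Kan}).
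\end{itemize}
Of these, only (F2) is not also used in \cite{BL}.

\section{Strongly unfoldable reflection}\label{sec:su}

This section proves Theorem \ref{thm:A}. Until Section \ref{sec:ord}, we fix $n\geq1$.

\begin{lemma}\label{lem:correct}
If every $\Sigma_{n+1}(V_\kappa)$-class of structures has a member of size or of rank less than $\kappa$, then $\kappa\in C^{(n+1)}$.
\end{lemma}

\begin{proof}
Let $\varphi(z)$ be a true $\Sigma_{n+1}$-statement with $z\in V_\kappa$. Consider the structures $\langle V_\gamma,\in\rangle$ with $\gamma\in C^{(n)}$, $z\in V_\gamma$ and $V_\gamma\models\varphi(z)$. By hypothesis, one of them has $\gamma<\kappa$. Varying $z$, we get $\kappa\in\Lim(C^{(n)})\subseteq C^{(n)}$. Hence $\varphi(z)$ passes from $V_\gamma$ up to $V_\kappa$.
\end{proof}

\begin{lemma}\label{lem:forward}
Every $C^{(n)}$-strongly unfoldable cardinal $\kappa$ satisfies (3) of Theorem \ref{thm:A}.
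\end{lemma}

\begin{proof}
Let $B$ be any structure with domain $\kappa$. Choose a transitive $M\prec H_{\kappa^+}$ of size $\kappa$ with $\{V_\kappa,B\}\cup{}^{<\kappa}M\subseteq M$, some $\lambda\in C^{(n+1)}$ above $\kappa$, and a $\lambda$-unfolding $j:M\to N$ at $\kappa$. Every true $\Sigma_{n+1}$-statement with parameters in $V_\lambda$ holds in $j(V_\kappa)=N\cap V_{j(\kappa)}$. If its parameters lie in $V_\kappa$, then it holds in $V_\kappa$ by elementarity. Thus $\kappa\in C^{(n+1)}$.

Suppose that $B$ is isomorphic to a member of a $\Sigma_{n+1}(V_\kappa)$-class $\Ce$. This statement then holds in $j(V_\kappa)$, and $B\prec j(B)$. By elementarity, some $A\prec B$ lies in $V_\kappa$ and is, according to $V_\kappa$, isomorphic to a member of $\Ce$. That member belongs to $\Ce\cap H_\kappa$.
\end{proof}

If the domain of a structure $A$ is an infinite cardinal $\gamma$, let $\code{A}\subseteq\gamma$ be its elementary diagram, coded by G\"odel pairing. For two such structures in the same language, $\code{A}\subseteq\code{B}$ implies $A\prec B$.

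\begin{lemma}\label{lem:witness}
There is a parameter-free $\Sigma_{n+1}$-formula $\Phi$ with the following property. If $\kappa\in C^{(n+1)}$ is not $C^{(n)}$-strongly unfoldable, then some $E\subseteq\kappa$ satisfies
\[
\Phi(\kappa,E)\quad\text{and}\quad\neg\Phi(\gamma,E\cap\gamma)\text{ for all }\gamma<\kappa.
\]
\end{lemma}

We call such a set $E$ a \emph{witness at $\kappa$}.

\begin{proof}
Call a transitive set $M$ \emph{bad at $\gamma\in M$} if, for some $\lambda\in C^{(n)}$ above $\gamma$, it has no $\lambda$-unfolding at $\gamma$. The existence of an unfolding is $\Sigma_1$ in $M$, $\gamma$, $\lambda$ and $V_\lambda$, so badness is $\Sigma_{n+1}$. Let $\Phi(\gamma,e)$ say that $\gamma$ is an infinite cardinal and $e=\code{A}$ for a structure $A=\langle\gamma,\varepsilon,f,c\rangle$ of the following kind: there is an isomorphism $t_A:\langle\gamma,\varepsilon\rangle\to\langle M_A,\in\rangle$ such that $M_A$ is bad at $\gamma$, $t_A(c)=\gamma$, and $t_A(f(\xi))=\xi$ for all $\xi<\gamma$.

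Given $\kappa$ as in the statement, some $M\supseteq V_\kappa$ of size $\kappa$ is bad at $\kappa$. For inaccessible $\kappa$, this follows from the definition, since the models mentioned there include $V_\kappa$. Otherwise $\kappa$ is singular, and we take a transitive $M\prec H_{\kappa^+}$ of size $\kappa$ with $V_\kappa\cup\{\kappa\}\subseteq M$. It contains a cofinal map from a smaller ordinal into $\kappa$, so it has no unfolding at $\kappa$ at all.

Choose $B$ on $\kappa$ as above with $M_B=M$, and set $E=\code{B}$. Suppose that $\Phi(\gamma,E\cap\gamma)$ holds for some $\gamma<\kappa$, through a structure $A$. Then $A\prec B$, so $j=t_B\circ t_A^{-1}:M_A\to M$ is elementary, fixes all $\xi<\gamma$, and sends $\gamma$ to $\kappa$. Since $M_A\in V_\kappa$, correctness gives some $\lambda<\kappa$ which shows that $M_A$ is bad at $\gamma$. But $V_\lambda\prec_{\Sigma_n}V_\kappa\subseteq M$, so $j$ is a $\lambda$-unfolding, a contradiction.
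\end{proof}

A property $L(\mu,\lambda)$ of ordinals $\mu<\lambda$ is \emph{local} if it is given by a parameter-free formula that is absolute between $V$ and $V_\gamma$ whenever $\lambda<\gamma\in C^{(n)}$. We say that $\mu$ is \emph{$L$-large} if $L(\mu,\lambda)$ holds for all $\lambda>\mu$.

\begin{lemma}\label{lem:club}
Let $L$ be local, and suppose that $\kappa\in C^{(n+1)}$ is not a limit of $L$-large ordinals. Then there is a closed class $D\subseteq C^{(n)}$ such that:
\begin{enumerate}
\item The pairs $\langle\gamma,D\cap\gamma\rangle$ with $\gamma\in\Lim(D)$ form a $\Sigma_{n+1}(V_\kappa)$-class.
\item $\Lim(D)\cap\kappa$ is unbounded in $\kappa$.
\item If $\mu<\eta$ are in $D$, then $L(\mu,\lambda)$ fails for some $\lambda\in(\mu,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha<\kappa$ such that $(\alpha,\kappa)$ contains no $L$-large ordinal. Let $D$ consist of all $\gamma\in C^{(n)}$ above $\alpha$ such that
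\[
\forall\mu\in(\alpha,\gamma)\ \exists\lambda\in(\mu,\gamma)\ \neg L(\mu,\lambda).
\]
This class is closed and satisfies (3). For $\gamma\in C^{(n)}$ above $\alpha$, both the displayed condition and the set $D\cap\gamma$ are computed correctly in $V_\gamma$. So $D$ is a $\Sigma_{n+1}(V_\kappa)$-class and (1) holds.

By locality, $\neg L$ is $\Sigma_{n+1}$, so correctness gives $\kappa\in D$. For each $\xi<\kappa$, the class $D\setminus\xi$ is therefore non-empty, and by correctness it meets $\kappa$. Thus $\kappa\in\Lim(D)$. The same argument applied to $\Lim(D)$ gives (2).
\end{proof}

\begin{lemma}\label{lem:gap}
Let $D\subseteq C^{(1)}$ and $\beta,\gamma\in\Lim(D)$. If $j:\langle V_\beta,\in,D\cap\beta\rangle\to\langle V_\gamma,\in,D\cap\gamma\rangle$ is elementary with critical point $\mu$, then $\mu$ and $j(\mu)$ lie in $\Lim(D)$.
\end{lemma}

\begin{proof}
Suppose that $\xi=\sup(D\cap\mu)<\mu$. The least element $\eta$ of $D$ above $\xi$ satisfies $\mu\leq\eta<\beta$. It is definable from $\xi$ and hence fixed by $j$, so $j\restriction V_{\eta+2}$ contradicts (F1). Thus $\mu\in\Lim(D)$, and $j(\mu)\in\Lim(D)$ by elementarity.
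\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
$(1)\Rightarrow(3)$: Use Lemma \ref{lem:forward} in the unfoldable case, and (F4) with Lemma \ref{lem:correct} in the limit case.

$(3)\Rightarrow(2)$: By correctness, each of the relevant classes meets $V_\kappa=H_\kappa$.

$(2)\Rightarrow(1)$: Lemma \ref{lem:correct} gives $\kappa\in C^{(n+1)}$. Let $L(\mu,\lambda)$ say that $\mu$ is $\lambda$-supercompact (if $n=1$) or $\lambda$-$C^{(n-1)}$-extendible (if $n>1$). This property is local: in the first case it asserts that $\Pow_\mu(\lambda)$ carries a normal fine measure, and in the second case it is $\Sigma_n$.

Suppose that (1) fails. Take a witness $E$ at $\kappa$ and the class $D$ of Lemma \ref{lem:club}. The structures
\[
\langle V_\gamma,\in,D\cap\gamma,e\rangle,\qquad\text{where }\gamma\in\Lim(D),\ e\subseteq\gamma\text{ and }\Phi(\gamma,e),
\]
form a $\Sigma_{n+1}(V_\kappa)$-class. By (2), one of them with $\gamma<\kappa$ has an elementary embedding $j$ into $\langle V_\kappa,\in,D\cap\kappa,E\rangle$. Since $E$ is a witness, $e\neq E\cap\gamma$, and so $j$ has a critical point $\mu$.

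By Lemma \ref{lem:gap}, both $\mu$ and $j(\mu)$ lie in $\Lim(D)\subseteq D$. The next element $\eta$ of $D$ above $\mu$ is thus below both $\gamma$ and $j(\mu)$. Let $\lambda\in(\mu,\eta)$. If $n>1$, then $j\restriction V_\lambda$ shows that $L(\mu,\lambda)$ holds. If $n=1$, then the measure $\{X\subseteq\Pow_\mu(\lambda)\mid j[\lambda]\in j(X)\}$ does. This contradicts Lemma \ref{lem:club}(3).
\end{proof}

\section{Subtle reflection}\label{sec:subtle}

We now turn to Theorem \ref{thm:B}, with one lemma for each direction.

\begin{lemma}\label{lem:subtle}
If $\delta$ is subtle, $D$ is club in $\delta$ and $\Ce$ is a class of structures, then $\SR^-_\Ce(\kappa)$ holds for some uncountable cardinal $\kappa\in D$.
\end{lemma}

\begin{proof}
By (F3), we may assume that $D$ consists of uncountable cardinals. If the lemma fails, choose for each $\kappa\in D$ a copy $B_\kappa$, with domain $\kappa$, of a counterexample to $\SR^-_\Ce(\kappa)$. A coherent pair $\beta<\gamma$ for $\langle\code{B_\kappa}\mid\kappa\in D\rangle$ gives $B_\beta\prec B_\gamma$, contrary to the choice of $B_\gamma$.
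\end{proof}

\begin{lemma}\label{lem:matet}
If $\rho$ and $\delta$ are ordinals and $(\rho,\delta]$ contains no subtle cardinal, then some list on the limit ordinals in $(\rho,\delta)$ has no coherent pair.
\end{lemma}

\begin{proof}
Fix $\rho$ and use induction on $\delta$. We may assume that $\delta>\rho$ and that such a list $F^\gamma$ is given for each $\gamma<\delta$.

There is a list $E$ without coherent pairs on some closed cofinal $C\subseteq\delta$. If $\delta$ is a successor, take $C=\{\delta-1\}$. If $\delta$ is a singular limit ordinal, take $C\subseteq(\cof(\delta),\delta)$ of order type $\cof(\delta)$ and $E_\alpha=\{\otp(C\cap\alpha)\}$. If $\delta$ is regular, use the fact that it is not subtle.

Write $x\oplus y=\{2\cdot\xi\mid\xi\in x\}\cup\{2\cdot\xi+1\mid\xi\in y\}$. This operation commutes with intersection with limit ordinals. For a limit ordinal $\alpha\in(\rho,\delta)\setminus C$, let $\alpha_0=\sup(C\cap\alpha)<\alpha$ and $\alpha_1=\min(C\setminus\alpha)>\alpha$. Define
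\[
F_\alpha=\begin{cases}
\varnothing\oplus E_\alpha&\text{if }\alpha\in C,\\
\{0,\alpha_0+1\}\oplus F^{\alpha_1}_\alpha&\text{if }\alpha\notin C.
\end{cases}
\]
Suppose that $\alpha<\beta$ is coherent for $F$. The first components show that either both ordinals lie in $C$, or neither does and $\alpha_0=\beta_0$. In the first case the pair is coherent for $E$. In the second case $\alpha_1=\beta_1$, and the pair is coherent for $F^{\alpha_1}$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
$(1)\Rightarrow(2)$: Fix $A\in\Ce$ and a subtle $\delta'\leq\delta$ with $A\in V_{\delta'}$. Apply Lemma \ref{lem:subtle} to the club $(|A|,\delta')$.

$(2)\Rightarrow(1)$: If (1) fails, fix an infinite $\rho<\delta$ such that $(\rho,\delta]$ contains no subtle cardinal. Take a list $F$ from Lemma \ref{lem:matet} and a rigid relation $R$ on $\rho$. Let $\Ce$ consist of the structures
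\[
A_\gamma=\langle\gamma+1,<,\rho,R,\{\langle\xi,\alpha\rangle\mid\alpha\leq\gamma,\ \xi\in F_\alpha\}\rangle\qquad(\rho<\gamma<\delta),
\]
where $\rho$ is a constant. Then $\Ce\in V_{\delta+1}\setminus V_\delta$. If $\WSR_\Ce(\kappa)$ holds with $\kappa<\delta$, then $\kappa>\rho$ and there is an elementary $j:A_\gamma\to A_\kappa$ with $\gamma<\kappa$. It sends $\gamma$ to $\kappa$, and by rigidity it fixes all ordinals up to and including $\rho$. Its critical point $\mu$ and the image $j(\mu)$ are therefore limit ordinals above $\rho$. By elementarity, $F_{j(\mu)}\cap\mu=F_\mu$, a contradiction.
\end{proof}

\section{Embeddings derived from Product Reflection}\label{sec:hom}

This section contains the tools for the product principles. The first reduces $\WPR$ to $\SR^-$. For a class of structures $\Ce$, let $\Ce^*$ be the possibly empty class of all structures $X$ of the same type such that some member of $\Ce$ receives no homomorphism from $X$.

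\begin{lemma}\label{lem:dual}
Let $\kappa$ be an uncountable cardinal such that
\begin{equation}\tag{$*$}\label{eq:closed}
\Ce\cap V_\kappa\neq\varnothing\quad\text{and}\quad\Ce^*\cap V_\kappa\subseteq(\Ce\cap V_\kappa)^*.
\end{equation}
If $\SR^-_{\Ce^*}(\kappa)$ holds (vacuously, if $\Ce^*$ is empty), then so does $\WPR_\Ce(\kappa)$.
\end{lemma}

\begin{proof}
Suppose that a substructure $X$ of $\prod(\Ce\cap V_\kappa)$ of size at most $\kappa$ lies in $\Ce^*$. Then some $Y\in\Ce^*$ of size less than $\kappa$ embeds into $X$, and by passing to a copy we may take $Y\in V_\kappa$. The projections map $Y$ homomorphically into every member of $\Ce\cap V_\kappa$, contradicting \eqref{eq:closed}.
\end{proof}

Let $D\subseteq C^{(1)}$. A \emph{$D$-structure of height $\gamma$} is a structure $\langle V_{\gamma+1},\in,D\cap\gamma,P\rangle$, with $\gamma\in\Lim(D)$ and $P\subseteq V_{\gamma+1}$, expanded by a relation symbol for each formula of its language. Each new symbol is interpreted as the relation defined by that formula.

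For the rest of this section, let $\Ce$ be a class of $D$-structures satisfying $\WPR_\Ce(\kappa)$. Let $\nu\leq\kappa$ be the supremum of the heights $\gamma_A$ of the structures $A\in\Ce\cap V_\kappa$, so that $\nu\in\Lim(D)$. Fix $E\subseteq\nu$ and some $B\in\Ce$ of height $\theta\geq\nu$.

The set $W=V_\nu\cup\{\nu,E\}$ has size $\nu$. Since the language is relational, the sequences
\[
\langle x\cap V_{\gamma_A}\mid A\in\Ce\cap V_\kappa\rangle\qquad(x\in W)
\]
form a substructure of the product. A homomorphism from it into $B$ induces a map $h:W\to V_{\theta+1}$ with the following \emph{transfer} property, for every formula $\varphi$:
\begin{equation}\tag{T}\label{eq:T}
\begin{gathered}
\text{if }A\models\varphi(x_1\cap V_{\gamma_A},\dots,x_k\cap V_{\gamma_A})\text{ for all }A\in\Ce\cap V_\kappa,\\
\text{then }B\models\varphi(h(x_1),\dots,h(x_k)).
\end{gathered}
\end{equation}
For an ordinal $\xi$, we have $\xi\cap V_\gamma=\min(\xi,\gamma)$. So $h$ sends ordinals to ordinals, $h(0)=0$, $h(\nu)=\theta$, and $x\subseteq V_\xi$ implies $h(x)\subseteq V_{h(\xi)}$.

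If $h(\xi)<\theta$, then the hypothesis of \eqref{eq:T} need only be checked for those $A$ with $\gamma_A>\xi$. To see this, apply \eqref{eq:T} to ``$\xi$ is the largest ordinal, or $\varphi$''. We call this \emph{transfer above $\xi$}.

Let $\mu$ be the least ordinal moved by $h$, or $\mu=\nu$ if there is none.

\begin{lemma}\label{lem:hom}
In this situation:
\begin{enumerate}
\item $h$ is the identity on $V_\mu$, and $h(x)\cap V_\mu=x$ for all $x\in W$ with $x\subseteq V_\mu$.
\item Either $\mu<h(\mu)$ or $\mu=\nu=\theta$.
\item $\mu$ and $h(\mu)$ lie in $\Lim(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $\xi\leq\mu$ that $h(x)\cap V_\xi=x$ for all $x\in W$ with $x\subseteq V_\xi$. For $\xi<\mu$, this means that $h(x)=x$, because $h(x)\subseteq V_{h(\xi)}=V_\xi$. Let $a$ have rank $\zeta<\xi$. Then $h(a)=a$ by induction, and $h(\zeta)=\zeta<\theta$. Whenever $\gamma>\zeta$, we have $a\cap V_\gamma=a$, and $a\in x\cap V_\gamma$ if and only if $a\in x$. By transfer above $\zeta$, it follows that $a\in h(x)$ if and only if $a\in x$.

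(2) By (1), $\mu\leq h(\mu)$. If equality holds, then $\mu=\nu$ and $\nu=h(\nu)=\theta$.

(3) Suppose that $\xi=\sup(D\cap\mu)<\mu$. Then $\mu<\nu$, so $h$ moves $\mu$. The least element $\eta$ of $D$ above $\xi$ satisfies $\mu\leq\eta<\nu$. Every $D$-structure of height $\gamma>\xi$ has $\gamma>\eta+2$, and all of them define $V_{\eta+2}$ from $\xi$ by the same formula. As $h(\xi)=\xi<\theta$, transfer above $\xi$ shows that $h\restriction V_{\eta+2}$ is an elementary embedding of $V_{\eta+2}$ into itself. This contradicts (F1).

Hence $\mu\in\Lim(D)$. Now $\min(\mu,\gamma_A)\in\Lim(D)$ for every $A$, and \eqref{eq:T} gives $h(\mu)\in\Lim(D)$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:C}.

\begin{lemma}\label{lem:ult}
Suppose that $\mu<\nu$, and let $\pi=h(\mu)$. Then there is an elementary $j:V\to M$ with $M$ transitive, $\crit(j)=\mu$, $j(\mu)\geq\pi$, $V_\pi\subseteq M$, and $j(x)\cap V_\pi=h(x)$ for all $x\subseteq V_\mu$.
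\end{lemma}

\begin{proof}
We have $V_{\mu+1}\subseteq W$ and $\omega<\mu<\pi$. Relativizing formulas to the subsets of $V_\mu$, with $\mu$ as a parameter, turns \eqref{eq:T} into the following rule for $x_1,\dots,x_k\subseteq V_\mu$:
\begin{equation}\tag{T$'$}\label{eq:T2}
\begin{gathered}
\text{if }V_{\gamma+1}\models\varphi(x_1\cap V_\gamma,\dots,x_k\cap V_\gamma)\text{ for all limit }\gamma\in(\omega,\mu],\\
\text{then }V_{\pi+1}\models\varphi(h(x_1),\dots,h(x_k)).
\end{gathered}
\end{equation}
Let $I$ be the set of all functions $p:V_\pi\to V_\mu$. For $s\in{}^{<\omega}V_\pi$ and $R\subseteq{}^{<\omega}V_\mu$, put
\[
[s,R]=\{p\in I\mid p\circ s\in R\}.
\]

\begin{claim*}
If $s_m\in h(R_m)$ for all $m<\omega$, then $\bigcap_m[s_m,R_m]\neq\varnothing$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Write $s_m=b\circ t_m$, where $b:\omega\to V_\pi$ is injective and $t_m\in{}^{<\omega}\omega$. The sequence $\langle t_m\mid m<\omega\rangle$ is a subset of $V_\omega$ and is fixed by $h$. Let $R=\{\langle m,u\rangle\mid u\in R_m\}$. By \eqref{eq:T2}, the $m$-th section of $h(R)$ is $h(R_m)$.

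If the intersection is empty, then no $w:\omega\to V_\mu$ satisfies $\langle m,w\circ t_m\rangle\in R$ for all $m$. This remains true with $V_\gamma$ and $R\cap V_\gamma$ in place of $V_\mu$ and $R$. By \eqref{eq:T2}, it is true of $V_\pi$ and $h(R)$. But $b$ is such a function.
\end{proof}

The sets $[s,R]$ with $s\in h(R)$ thus generate a filter $U$ on $I$ in which any countably many sets have a common point. By \eqref{eq:T2}, $h$ sends complementary subsets of ${}^{<\omega}V_\mu$ to complementary subsets of ${}^{<\omega}V_\pi$. So $U$ decides every subset of $I$ that depends on finitely many coordinates, and
\[
[s,R]\in U\iff s\in h(R).
\]

Form the ultrapower of $V$ by $U$, using only those functions on $I$ that depend on finitely many coordinates. \L o\'s's theorem holds, because witnesses can be chosen to depend on the same coordinates as the parameters. The ultrapower is set-like as usual, and it is well-founded by the intersection property. Let $M$ be its transitive collapse and $j:V\to M$ the canonical embedding.

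\begin{claim*}
For each $a\in V_\pi$, the function $e_a:p\mapsto p(a)$ represents $a$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Use $\in$-induction. If $b\in a$, then \eqref{eq:T2} gives $\langle b,a\rangle\in h(\{\langle v,w\rangle\mid v\in w\in V_\mu\})$, where pairs are read as sequences. Hence $b=[e_b]\in[e_a]$.

Conversely, let $[f]\in[e_a]$. Write $f(p)=g(p\circ s)$, where $s\in{}^kV_\pi$ and $s(0)=a$. Put
\[
R=\{u\in{}^kV_\mu\mid g(u)\in u(0)\},\qquad G=\{u^\frown\langle g(u)\rangle\mid u\in R\}.
\]
Then $s\in h(R)$. For each limit $\gamma\leq\mu$, every $u\in R\cap V_\gamma$ has an extension $u^\frown\langle v\rangle\in G\cap V_\gamma$ with $v\in u(0)$. By \eqref{eq:T2}, there is $b\in a$ with $s^\frown\langle b\rangle\in h(G)$. The functions $f$ and $e_b$ agree on $[s^\frown\langle b\rangle,G]\in U$, so $[f]=b$.
\end{proof}

It follows that $V_\pi\subseteq M$. For $a\in V_\pi$ and $x\subseteq V_\mu$, we get
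\[
a\in j(x)\iff\langle a\rangle\in h(\{\langle v\rangle\mid v\in x\})\iff a\in h(x).
\]
In particular, $j(\xi)\cap\pi=\xi$ for $\xi<\mu$, and $j(\mu)\cap\pi=\pi$. So $\crit(j)=\mu$ and $j(\mu)\geq\pi$.
\end{proof}

\section{Strongly unfoldable product reflection}\label{sec:suprod}

With these lemmas, the proof for products follows that of Theorem \ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
$(1)\Rightarrow(2)$: Let $\Ce=\{A\mid\varphi(A,z)\}$, where $\varphi$ is $\Sigma_{n+1}$ and $z\in V_\kappa$. Then $\Ce^*$ is also a $\Sigma_{n+1}(V_\kappa)$-class. If $\kappa$ is $C^{(n)}$-strongly unfoldable, Lemma \ref{lem:forward} gives $\SR^-_{\Ce^*}(\kappa)$ and $\kappa\in C^{(n+1)}$. Correctness yields \eqref{eq:closed}, and Lemma \ref{lem:dual} applies.

Otherwise, take a $\Sigma_{n+1}$-strong $\mu<\kappa$ with $z\in V_\mu$. Given $B\in\Ce$, apply strongness to the class of pairs satisfying $\varphi$ and to some $\lambda$ with $\langle B,z\rangle\in V_\lambda$. The resulting $j$ satisfies $B\in j(\Ce\cap V_\kappa)$. So $\Ce\cap V_\kappa\neq\varnothing$, and $f\mapsto j(f)(B)$ is a homomorphism from the whole product into $B$.

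$(2)\Rightarrow(1)$: Lemma \ref{lem:correct} gives $\kappa\in C^{(n+1)}$. Let $L(\mu,\lambda)$ be the assertion in (F5) for $Y=C^{(n)}\cap\mu$ and $Z=C^{(n)}\cap\lambda$. It is local, since $V_\gamma$ computes $C^{(n)}\cap\gamma$ correctly for $\gamma\in C^{(n)}$.

Every $L$-large $\mu$ is $\Sigma_{n+1}$-strong. Indeed, if $\mu<\lambda\in C^{(n+1)}$ and $j:V\to M$ is given by $L(\mu,\lambda+1)$, then $V_\lambda\prec_{\Sigma_n}M$. Hence all true $\Sigma_{n+1}$-statements with parameters in $V_\lambda$ hold in $M$.

Suppose that (1) fails. Take a witness $E$ at $\kappa$ and the class $D$ of Lemma \ref{lem:club}. Let $\Ce$ consist of all $D$-structures, of any height $\gamma$, in which either $P=\varnothing$, or $P=\{e\}$ for some $e\subseteq\gamma$ with $\Phi(\gamma,e)$. This is a $\Sigma_{n+1}(V_\kappa)$-class. Apply the construction of Section \ref{sec:hom} to $E$ and to the structure $B\in\Ce$ of height $\kappa$ with $P=\{E\}$. By Lemma \ref{lem:club}(2), we have $\nu=\theta=\kappa$.

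Since $E$ is a witness, $E\cap\gamma_A\notin P^A$ for all $A\in\Ce\cap V_\kappa$. By \eqref{eq:T}, it follows that $h(E)\neq E$. As $h(E)\subseteq V_\kappa$, Lemma \ref{lem:hom} shows that $\mu<\kappa$, and that $\mu<\pi=h(\mu)$ are elements of $D$.

Let $j$ be given by Lemma \ref{lem:ult}. All heights lie in $C^{(n)}$, so one formula defines $C^{(n)}\cap\gamma$ in every $D$-structure of height $\gamma$. By \eqref{eq:T},
\[
j(C^{(n)}\cap\mu)\cap\pi=h(C^{(n)}\cap\mu)=C^{(n)}\cap\pi.
\]
Thus $L(\mu,\lambda)$ holds for all $\lambda\in(\mu,\pi)$, contradicting Lemma \ref{lem:club}(3).
\end{proof}

\section{Subtle product reflection}\label{sec:subtleprod}

For Theorem \ref{thm:D}, we give one counterexample to $\WPR$ for cardinals that are not inaccessible, and one for antichains.

\begin{lemma}\label{lem:inacc}
If an uncountable cardinal $\delta$ is not inaccessible, then there is a non-empty set of structures $\Ce\subseteq V_\delta$ such that $\WPR_\Ce(\kappa)$ fails for all $\kappa<\delta$.
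\end{lemma}

\begin{proof}
There is an infinite cardinal $\rho<\delta$ with $\cof(\delta)\leq2^\rho$. Fix a cofinal $J\subseteq[\rho,\delta)$ of size $\cof(\delta)$ and distinct sets $x_\gamma\subseteq\rho$ for $\gamma\in J$. Let $S$ be the disjoint union of $\rho$ and $\Pow(\rho)$, equipped with predicates for the two parts, a rigid relation on $\rho$, and the relations $\in$ and $\notin$ between the parts. For $\gamma\in J$, let $A_\gamma$ be a copy of $S\setminus\{x_\gamma\}$ whose rank lies in $[\gamma,\delta)$. Set $\Ce=\{A_\gamma\mid\gamma\in J\}$.

Suppose that $\WPR_\Ce(\kappa)$ holds with $\kappa<\delta$. Then $\kappa>\rho$. Pick $\gamma\in J\setminus\kappa$. The substructure $X=\rho\sqcup\{x_\gamma\}$ of $S$ embeds into every member of $\Ce\cap V_\kappa$, and hence into their product. So there is a homomorphism $X\to S\setminus\{x_\gamma\}$. It is the identity on $\rho$ by rigidity. Since it preserves $\in$ and $\notin$, it must send $x_\gamma$ to $x_\gamma$, which is impossible.
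\end{proof}

\begin{lemma}\label{lem:anti}
Let $\Omega$ be an inaccessible cardinal or $\On$, and let $\Ee$ be an antichain on a club $D\subseteq\Omega$. Then there is a class of structures $\Ce\subseteq V_\Omega$ such that $\WPR_\Ce(\kappa)$ fails for all $\kappa<\Omega$.
\end{lemma}

\begin{proof}
We may assume that $D\subseteq C^{(1)}$. Let $\Ce$ consist of the $D$-structures of heights $\gamma<\Omega$ whose last predicate is
\[
P_\gamma=\{\langle\beta,e\rangle\mid\beta\in D\cap\gamma,\ e\in\Ee(\beta)\}.
\]
Suppose that $\WPR_\Ce(\kappa)$ holds with $\kappa<\Omega$. Apply the construction of Section \ref{sec:hom} to some $E\in\Ee(\nu)$ and some $B\in\Ce$ of height $\theta>\nu$. By Lemma \ref{lem:hom}, we have $\mu\in D$ and $\mu<h(\mu)$. Choose $e\in\Ee(\mu)$, taking $e=E$ if $\mu=\nu$, so that $e\in W$.

Since $\Ee$ is an antichain, no $\beta<\min(\mu,\gamma)$ satisfies $\langle\beta,e\cap\beta\rangle\in P_\gamma$, for any height $\gamma$. By \eqref{eq:T}, no $\beta<h(\mu)$ satisfies $\langle\beta,h(e)\cap\beta\rangle\in P_\theta$. But $\beta=\mu$ does, because $h(e)\cap\mu=e$.
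\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
$(1)\Rightarrow(2)$: Since $\delta$ is inaccessible and $\Ce\subseteq V_\delta$, condition \eqref{eq:closed} holds for club many $\kappa<\delta$. Apply Lemma \ref{lem:subtle} to this club and $\Ce^*$, and then apply Lemma \ref{lem:dual}.

$(2)\Rightarrow(1)$: By Lemma \ref{lem:inacc}, $\delta$ is inaccessible. A list $E$ on a club subset of $\delta$ without coherent pairs would give the antichain $\gamma\mapsto\{E_\gamma\}$, which Lemma \ref{lem:anti} excludes.
\end{proof}

\section{Reflection for arbitrary classes of structures}\label{sec:ord}

It remains to treat the class of all ordinals. The key observation is that, for each $n\geq1$, the function
\[
\Ee_n(\kappa)=\{E\subseteq\kappa\mid E\text{ is a witness at }\kappa\}
\]
is an antichain on the class of those $\kappa\in C^{(n+1)}$ that are not $C^{(n)}$-strongly unfoldable. This is immediate from Lemma \ref{lem:witness}.

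\begin{proof}[Proof of Theorem \ref{thm:E}]
In each scheme, it suffices to consider $n\geq1$.

$(1)\Rightarrow(3)$: If the $C^{(n)}$-strongly unfoldable cardinals are bounded, then $\Ee_n$ restricts to an antichain on a final segment of $C^{(n+1)}$.

$(3)\Rightarrow(4),(5)$: Given $\Ce$ and $n$, choose $m\geq n$ and a $C^{(m)}$-strongly unfoldable $\kappa$ such that $\Ce$ is a $\Sigma_{m+1}(V_\kappa)$-class. Apply Theorems \ref{thm:A} and \ref{thm:C}.

$(5)\Rightarrow(1)$: This is Lemma \ref{lem:anti} for $\Omega=\On$.

$(4)\Rightarrow(2)$: Suppose that no cardinal is $C^{(n)}$-strongly unfoldable. Then $\Ee=\Ee_n$ is an antichain on $D=C^{(n+1)}$. With $P_\gamma$ as in Lemma \ref{lem:anti}, let $\Ce$ consist of all $\langle V_\gamma,\in,D\cap\gamma,P_\gamma,e\rangle$ with $\gamma\in\Lim(D)$ and $e\in\Ee(\gamma)$. Take $\kappa\in C^{(n+2)}\subseteq\Lim(D)$ satisfying $\HSR^-_\Ce(\kappa)$. We obtain an elementary embedding
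\[
j:\langle V_\gamma,\in,D\cap\gamma,P_\gamma,e\rangle\to\langle V_\kappa,\in,D\cap\kappa,P_\kappa,E\rangle
\]
between members of $\Ce$ with $\gamma<\kappa$. As $e\neq E\cap\gamma$, it has a critical point $\mu$, and $\mu\in D$ by Lemma \ref{lem:gap}. Any $x\in\Ee(\mu)$ now satisfies $j(x)\in\Ee(j(\mu))$ and $j(x)\cap\mu=x$, a contradiction.

$(2)\Rightarrow(3)$: For $m\geq n$, every $C^{(m)}$-strongly unfoldable cardinal $\kappa$ is $C^{(n)}$-strongly unfoldable, because an unfolding for $\lambda'\in C^{(m)}$ serves for all $\lambda\in C^{(n)}\cap(\kappa,\lambda')$. Suppose that the $C^{(n)}$-strongly unfoldable cardinals have a supremum $\sigma$. This ordinal is definable without parameters, so $\sigma<\min C^{(m+1)}$ for some $m\geq n$. By Lemma \ref{lem:forward}, a $C^{(m)}$-strongly unfoldable cardinal lies in $C^{(m+1)}$ and hence above $\sigma$, a contradiction.
\end{proof}

\end{document}
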